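\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Sk}{Sk}

\title[Unit-ball geometry of the Thurston metric]{Unit-ball geometry of the Thurston metric on surfaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

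\begin{abstract}
We study the unit ball $B_X$ of Thurston's Lipschitz norm at a finite-area hyperbolic surface $X$ whose Teichm\"uller space has dimension $D\geq4$. We show that its extreme points are exactly the stretch vectors of the maximal chain-recurrent laminations. This was conjectured by Huang--Ohshika--Papadopoulos and proved for closed surfaces by Bar-Natan--Ohshika--Papadopoulos; our proof is different and allows cusps. We then determine the size of the set of extreme points: the number of $\eps$-balls needed to cover it is comparable to
$$
\bigl(\log(1/\eps)\bigr)^{D}.
$$
It follows that the $k$-skeleton of $B_X$ has Hausdorff dimension $k$. We also find the optimal constant in Thurston's concatenation theorem. Any two points of Teichm\"uller space are joined by a geodesic made of at most $D$ stretch segments, while the points reached from $X$ by $k\leq D$ segments form a set of Hausdorff dimension $k$.
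\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a connected oriented surface of genus $g$ with $n\geq0$ punctures, and let $\T$ be its Teichm\"uller space of complete finite-area hyperbolic structures. We assume that
$$
D=\dim\T=6g-6+2n\geq4.
$$
Write $\mathcal S$ for the set of isotopy classes of essential simple closed curves, and $\ell_\gamma$ for the length function of a closed geodesic $\gamma$. Thurston \cite{Th} showed that the logarithm of the best Lipschitz constant between two marked surfaces is an asymmetric Finsler metric on $\T$. Its unit ball at $X$ is
$$
B_X=\{v\in T_X\T:\phi_\gamma(v)\leq1\text{ for all }\gamma\in\mathcal S\},
\qquad
\phi_\gamma=d_X\log\ell_\gamma.
$$

A geodesic lamination is \emph{complete} if its complementary regions are ideal triangles. Each complete lamination $\lambda$ defines a \emph{stretch ray} $t\mapsto\str_\lambda^t(X)$, $t\geq0$. Its initial velocity $v_\lambda\in B_X$ is the \emph{stretch vector} of $\lambda$. We write $\Sigma_X$ for the set of all stretch vectors at $X$, and $\ext B_X$ for the set of extreme points of $B_X$.

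\subsection*{Extreme points.}
A lamination is \emph{chain-recurrent} if it is a Hausdorff limit of nonempty simple geodesic multicurves. Such a lamination is compact. Huang, Ohshika and Papadopoulos conjectured that $\ext B_X$ consists precisely of the stretch vectors associated with maximal chain-recurrent laminations \cite[Conjecture~1.12]{HOP}. For the once-punctured torus and the four-punctured sphere, which our assumption on $D$ excludes, they note that this follows from work of Dumas--Lenzhen--Rafi--Tao \cite{DLRT}; see also Gu\'eritaud \cite{Gu}.

The conjecture was taken up in Bar-Natan's thesis \cite{BN}. The subsequent paper of Bar-Natan, Ohshika and Papadopoulos \cite{BOP} proves it for closed surfaces and describes all faces of $B_X$ in that case; see also \cite{OP}. Their proof uses the harmonic stretch maps of Pan--Wolf \cite{PW}. We give an independent proof that treats closed and punctured surfaces together.

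\subsection*{Counting stretch directions.}
Stretch directions have long been understood to be sparse. Birman and Series \cite{BS} proved that the union of all simple geodesics has Hausdorff dimension one. Thurston \cite[\S10]{Th} proved that the space of chain-recurrent laminations has Hausdorff dimension zero, and that almost every point of $\partial B_X$ lies on a facet. Zhu and Bonahon \cite{ZB} studied the dimension of the space of all laminations. These results do not give the order of growth of the number of distinguishable extreme points at a given scale. That requires a sharp count of laminations, together with upper and lower bounds on the distances between their stretch vectors.

The same sparseness has a global form. Two points of $\T$ need not lie on a common stretch ray, but Thurston \cite[Theorem~8.5]{Th} joined them by a concatenation of stretch segments whose number is bounded in terms of $S$. We determine the best such bound.

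\section*{Result statements}

All of our results rest on the following covering estimate. Here $d_T$ is the Teichm\"uller metric and $|\cdot|$ is a fixed Euclidean norm on $T_X\T$.

\begin{theorem}\label{thm:cover}
There is $C_X>0$ such that, for every $L\geq1$, the complete laminations can be divided into at most $C_XL^D$ classes with the following property. If $\lambda$ and $\lambda'$ belong to the same class, then
$$
d_T\bigl(\str^t_\lambda(X),\str^t_{\lambda'}(X)\bigr)\leq C_X\,t\,e^{-L}
\qquad(0\leq t\leq\tfrac1{10}),
$$
and $|v_\lambda-v_{\lambda'}|\leq C_Xe^{-L}$. The bounds on the number of classes and on $d_T$ are uniform for $X$ in a compact subset of $\T$.
\end{theorem}

The exponential bound comes from a length--area inequality for stretch maps. The exponent $D$ comes from encoding a lamination by a graph of bounded complexity and length $O(L)$. Combined with a first-variation estimate, the length--area inequality also identifies the extreme points.

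\begin{theorem}\label{thm:extreme}
Every maximal chain-recurrent lamination $\mu$ lies in a unique complete lamination $\hat\mu$. The map $\mu\mapsto v_{\hat\mu}$ is a homeomorphism from the space of maximal chain-recurrent laminations, with the Hausdorff topology, onto $\ext B_X$.
\end{theorem}

For $n=0$ this description of $\ext B_X$ is the theorem of \cite{BOP} recalled above. To our knowledge, the sharp bounds in the next two theorems are new for closed surfaces as well. Let $N(A,\eps)$ be the least number of $\eps$-balls covering a set $A$. Let $\Sk_k(B_X)$ be the union of the faces of $B_X$ of dimension at most $k$.

\begin{theorem}\label{thm:size}
The ball $B_X$ has the following properties.
\begin{itemize}
\item There are $c_X,C_X>0$ such that, for $0<\eps\leq1/2$,
$$
c_X\bigl(\log(1/\eps)\bigr)^D\leq N(\ext B_X,\eps)\leq N(\Sigma_X,\eps)\leq C_X\bigl(\log(1/\eps)\bigr)^D.
$$
\item The same two bounds hold for the least number of vertices of a polytope $P$ with $(1-\eps)B_X\subset P\subset B_X$.
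\item For $0\leq k\leq D-1$, the set $\Sk_k(B_X)$ has Hausdorff and box dimension $k$.
\end{itemize}
\end{theorem}

The case $k=D-2$ recovers Thurston's theorem that the facets have full measure. The lower bounds come from the fact that no unit vector can lengthen two intersecting geodesics of length at most $L$ at relative rates both within $ce^{-5L}$ of one.

\subsection*{Concatenations of stretch segments}
Let $R_k(X)$ be the set of endpoints of concatenations of at most $k$ stretch segments starting at $X$. These concatenations are not required to be geodesic.

\begin{theorem}\label{thm:segments}
Any two points of $\T$ are joined by a geodesic of the Thurston metric consisting of at most $D$ stretch segments. For $1\leq k\leq D$, the set $R_k(X)$ has Hausdorff dimension $k$. In particular, almost every point of $\T$ cannot be reached from $X$ with fewer than $D$ segments.
\end{theorem}

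\begin{corollary}\label{cor:unique}
The set of $Y\in\T$ for which the geodesic from $X$ to $Y$ is unique has Hausdorff dimension at most one.
\end{corollary}

\section*{Organization of the paper}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}. Section~\ref{sec:faces} attaches a face of $B_X$ to each chain-recurrent lamination and proves Theorem~\ref{thm:extreme}. Section~\ref{sec:count} proves Theorems~\ref{thm:size} and~\ref{thm:segments}, and Section~\ref{sec:further} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We recall what we need about laminations, stretch maps and length functions.

\textbf{Convention.} We write $X=\Gamma\backslash\HH$. The letters $C,c$ denote positive constants that depend on $X$ and whose values may vary between occurrences. Closed geodesics need not be simple or primitive unless they are said to lie in $\mathcal S$. Distances between tangent vectors, or tangent lines, are measured in the unit tangent bundle.

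\subsection{Laminations and broken geodesics}
The following facts are standard; see \cite{CB,CEG,BS}.

\begin{enumerate}
\item[(L1)] A geodesic lamination has zero area, and a geodesic that is not a leaf meets it in a set of zero length. A nonempty lamination can be completed by adding finitely many isolated non-closed leaves. A complete lamination has $2|\chi(S)|$ triangles.
\item[(L2)] If two disjoint geodesics of $\HH$ pass within $\rho\leq1$ of a point, their tangent lines there are within $C\rho$ of each other.
\item[(L3)] If compact laminations converge in the Hausdorff topology, so do their sets of unit tangent vectors.
\item[(L4)] A complete simple geodesic that enters a cusp region bounded by a horocycle of length $1$ runs straight out that cusp.
\item[(L5)] An \emph{$\eps$-chain} is a sequence of oriented geodesic segments in $\HH$, each of length at least $1$, such that the final vector of each is within $\eps$ of the initial vector of the next. The last one may be a ray. For small $\eps$, the tangent vectors of an $\eps$-chain stay within $C\eps$ of those of an oriented geodesic. Suppose the chain is periodic under an isometry, with $m$ segments of total length $\ell$ in each period. Then the isometry is hyperbolic, the geodesic is its axis, and the translation length is within $Cm\eps$ of $\ell$.
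\end{enumerate}

Let $\K$ be the set of compact laminations that are Hausdorff limits of simple closed geodesics and whose complementary regions are ideal triangles and once-punctured monogons.

\begin{theorem}[{Hamenst\"adt \cite[\S2]{Ha}}]\label{thm:ham}
The set $\K$ is compact in the Hausdorff topology, and every simple closed geodesic lies in a member of $\K$.
\end{theorem}

The interior of a once-punctured monogon contains exactly one complete simple geodesic, and this geodesic runs out the cusp. Hence each $\kappa\in\K$ is maximal chain-recurrent and has a unique completion $\hat\kappa$. Moreover, $\kappa$ contains every compact sublamination of $\hat\kappa$.

\subsection{Stretch maps}
Three mutually tangent horocycles divide an ideal triangle into a \emph{central region} and three \emph{spikes}. In the upper half-plane, a spike is modelled on $\{0\leq x\leq1,\ y\geq1\}$. We call $s=\log y$ the \emph{depth}. The part of a spike of depth at least $R$ has area $e^{-R}$. The \emph{standard map} of parameter $t$ is the identity on the central region and is given in each spike by
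$$
(x,y)\longmapsto\bigl(x,y^{e^t}\bigr).
$$
In a spike, it multiplies lengths by
\begin{equation}\label{eq:singular}
e^t\ \text{ in the direction of the vertex},
\qquad
e^{-(e^t-1)s}\ \text{ in the orthogonal direction}.
\end{equation}

\begin{theorem}[{Thurston \cite{Th}}]\label{thm:thurston}
The following hold.
\begin{enumerate}
\item[(a)] The set $B_X$ is a convex body with $0$ in its interior. The covectors $\phi_\gamma$, $\gamma\in\mathcal S$, form a dense subset of the boundary of the dual body $B_X^*$.
\item[(b)] For complete $\lambda$ and $t\geq0$, there is a marking-preserving $e^t$-Lipschitz homeomorphism $f_\lambda^t:X\to\str^t_\lambda(X)$. It sends leaves to geodesics, multiplies arclength on them by $e^t$, and is the standard map on each complementary triangle.
\item[(c)] For $X\neq Y$, there are chain-recurrent laminations $\mu_1\subsetneq\dots\subsetneq\mu_m$ and a geodesic from $X$ to $Y$ made of $m$ stretch segments of positive length, the $j$th along a completion of $\mu_j$. The lamination $\mu_1$ depends only on $X$ and $Y$, and its completion may be prescribed.
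\end{enumerate}
\end{theorem}

These are Theorem~5.1, \S4, and Theorem~8.5 with its proof in \cite{Th}. See also \cite{PT,DLRT}, and \cite[\S2.4]{BOP} for an account of (c). By (b), we have $\phi_\gamma(v_\lambda)=1$ whenever $\gamma$ is a leaf of $\lambda$. In shear coordinates, $\str_\lambda^t$ is multiplication by $e^t$. For each fixed $\lambda$ it is therefore a real-analytic flow on $\T$; see \cite[Theorem~A and \S12]{Bo}.

On the union of $\lambda$ and its closed spikes, let $e_\lambda$ be the line field that is tangent to the leaves and points to the vertex in each spike.

\begin{lemma}\label{lem:linefield}
The values of $e_\lambda$ at two points at distance $\rho\leq1$ are within $C\sqrt\rho$ of each other.
\end{lemma}

\begin{proof}
Work in $\HH$. We may assume $\rho<\log2$. Within one spike the field is Lipschitz. Two spikes of the same triangle lie in horoballs that are tangent at a point $p$ of their common side. If our points lie in these two spikes, both are within $C\sqrt\rho$ of $p$. At $p$ the fields of the two spikes agree.

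In the remaining case, the segment between the points meets the lamination. A spike is at distance $\log2$ from the opposite side of its triangle. So if one of the points lies in a spike, it is within $\rho$ of a side ending at the vertex of that spike. Thus each of the two lines is within $C\rho$ of a line tangent to a leaf, and (L2) applies.
\end{proof}

\subsection{Length functions}
The complex length of a closed geodesic $\gamma$ is a holomorphic function with positive real part on quasi-Fuchsian space; compare \cite{Ke2}. The Harnack and Cauchy inequalities therefore give, in fixed analytic coordinates on a compact subset of $\T$,
\begin{equation}\label{eq:derivatives}
|\nabla\ell_\gamma|+|\nabla^2\ell_\gamma|\leq C\ell_\gamma,
\end{equation}
with $C$ independent of $\gamma$. We also use Kerckhoff's formula \cite{Ke1},
\begin{equation}\label{eq:kerckhoff}
e^{2d_T(Z,Y)}=\sup_{\gamma\in\mathcal S}\frac{\EL_Y(\gamma)}{\EL_Z(\gamma)},
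\end{equation}
where $\EL$ denotes extremal length, and the following counting theorem.

\begin{theorem}[Mirzakhani \cite{Mi1,Mi2}, Erlandsson--Souto \cite{ES}]\label{thm:mirz}
For every closed geodesic $\eta$ on $X$, the number of geodesics of length at most $L$ in its mapping class group orbit is asymptotic to a positive multiple of $L^D$.
\end{theorem}

\section{A H\"older estimate and the covering bound}\label{sec:cover}

We first show that laminations with nearby triangles have nearby stretch rays. We then count the possible positions of the triangles. The constants in the estimates depend only on a lower bound for the systole and on the upper bound in Theorem~\ref{thm:mirz}, so they are uniform on compact subsets of $\T$.

Fix an ideal triangle $T_0\subset\HH$ and a left-invariant Riemannian metric on $\mathrm{PSL}_2(\R)$. Two ideal triangles are \emph{$\delta$-close} if they have the form $aT_0$ and $a'T_0$ with $d(a,a')\leq\delta$. Two complete laminations are \emph{$\delta$-close} if their triangles can be matched bijectively so that matched triangles have $\delta$-close lifts.

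\begin{proposition}[H\"older estimate]\label{prop:holder}
If $\lambda$ and $\lambda'$ are $\delta$-close and $0\leq t\leq1/10$, then
$$
d_T\bigl(\str^t_\lambda(X),\str^t_{\lambda'}(X)\bigr)\leq Ct\min\{\delta,1\}^{1/12}.
$$
Consequently $|v_\lambda-v_{\lambda'}|\leq C\delta^{1/12}$.
\end{proposition}

\begin{proof}
The conformal structures on a tangent plane form a hyperbolic plane, in which the distance $\varrho$ is the logarithm of the dilatation. Let $J_0$ be the conformal structure of $X$, and let $J_\lambda$ be the structure pulled back by $f^t_\lambda$. The latter is smooth on the union $U$ of the open spikes and open central regions, which has full measure. Put $r_\lambda=\varrho(J_0,J_\lambda)$. This vanishes on central regions, and \eqref{eq:singular} gives
$$
r_\lambda=t+(e^t-1)s\leq2t(1+s)\leq\tfrac15(1+s)
$$
in the spikes. Since depth has area density $e^{-s}\,ds$, we obtain
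\begin{equation}\label{eq:moments}
\|e^{r_\lambda}\|_{L^4}\leq C,
\qquad
\|r_\lambda\|_{L^4}+\|r_\lambda e^{r_\lambda}\|_{L^2}\leq Ct.
\end{equation}

\textbf{Step 1.} Stretch maps are not quasiconformal, but the classical length--area method still applies to them. Let $J$ be a smooth conformal structure equal to $J_0$ outside a compact set, and let $Z\in\T$ be the point it defines. Put $f=f^t_\lambda$ and $Y=\str_\lambda^t(X)$. We claim that
\begin{equation}\label{eq:lengtharea}
d_T(Z,Y)\leq C\int_X\bigl(e^{\varrho(J,J_\lambda)}-1\bigr)\,dA.
\end{equation}

Fix $\gamma\in\mathcal S$, and let $q$ be its one-cylinder Jenkins--Strebel differential of unit area on $Y$. Every curve in $Y$ homotopic to $\gamma$ has $q$-length at least $\EL_Y(\gamma)^{1/2}$ \cite{St}. The surface $Z$ contains a conformal annulus $(\R/\mathbb Z)\times(0,m)$ with core $\gamma$ and $m=1/\EL_Z(\gamma)$. The map $f$ is locally Lipschitz on this annulus. So on almost every horizontal circle, Cauchy--Schwarz gives $\EL_Y(\gamma)\leq\int_0^1|f_x|_q^2\,dx$. The dilatation of $f:Z\to Y$ is $e^{\varrho(J,J_\lambda)}$ almost everywhere. Integrating over the circles gives
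$$
\frac{\EL_Y(\gamma)}{\EL_Z(\gamma)}
\leq\int_Xe^{\varrho(J,J_\lambda)}f^*|q|
=1+\int_X\bigl(e^{\varrho(J,J_\lambda)}-1\bigr)f^*|q|.
$$
The surface $Y$ ranges over a compact subset of $\T$. Hence $|q|\leq C\,dA_Y$, by the mean value inequality on the thick part and the maximum principle in the cusps. Since $f$ is $e^t$-Lipschitz, $f^*|q|\leq C\,dA$. Now \eqref{eq:kerckhoff} gives \eqref{eq:lengtharea}.

\textbf{Step 2.} Choose smooth functions $0\leq\chi_j\leq1$ with compact support in $U$ that tend to $1$ on $U$. Let $J_j$ be the point a fraction $\chi_j$ of the way along the geodesic from $J_0$ to $J_\lambda$. Both $\varrho(J_j,J_\lambda)$ and $\varrho(J_j,J_{\lambda'})$ are at most $r_\lambda+r_{\lambda'}$. Apply \eqref{eq:lengtharea} with $J=J_j$ to both laminations, add, and let $j\to\infty$. Dominated convergence, the inequality $e^a-1\leq ae^a$, and \eqref{eq:moments} give
\begin{equation}\label{eq:L2}
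d_T\bigl(\str^t_\lambda(X),\str^t_{\lambda'}(X)\bigr)
\leq C\int_X\bigl(e^{\varrho(J_\lambda,J_{\lambda'})}-1\bigr)\,dA
\leq C\|\varrho(J_\lambda,J_{\lambda'})\|_{L^2}.
\end{equation}
The right side is always at most $Ct$, so we may assume that $\delta$ is small.

\textbf{Step 3.} Define $R$ by $e^R=\delta^{-1/3}$. Let $T=aT_0$ and $T'=a'T_0$ be matched lifts, and put $b=a'a^{-1}$. The isometries $b^{\pm1}$ move unit vectors based within $R+2$ of the center of $T$ by at most
$$
\eta=Ce^R\delta=C\delta^{2/3}.
$$
Call a point of $T$ \emph{good} if it is central or has depth at most $R$, and if it is farther than $\eta$ from the sides and from the three central horocyclic arcs. The points of $X$ that are not good have area at most $C(e^{-R}+R\eta)\leq C\delta^{1/3}$. By H\"older's inequality and \eqref{eq:moments}, their contribution to the $L^2$-norm in \eqref{eq:L2} is at most $Ct\delta^{1/12}$.

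A good point lies in corresponding pieces of $T$ and $T'$. If these pieces are central, then $J_\lambda=J_{\lambda'}$ there. If they are spikes, the two depths differ by at most $\eta$, and the lines $e_\lambda$ and $e_{\lambda'}$ make an angle at most $C\eta$. Polar coordinates about $J_0$ give
$$
\varrho(J_\lambda,J_{\lambda'})
\leq|r_\lambda-r_{\lambda'}|+C\eta\sinh r_\lambda
\leq C\eta\bigl(t+r_\lambda e^{r_\lambda}\bigr).
$$
So the good points contribute at most $Ct\eta$, which proves the first assertion. For the second, divide by $t$ and let $t\to0$, using that $d_T$ is locally bi-Lipschitz to a Euclidean metric.
\end{proof}

The inscribed disc of a complementary triangle is embedded in $X$ and has a fixed radius. Thus the centers of all such triangles lie in one compact set $X_0\subset X$.

\begin{lemma}[Counting graphs]\label{lem:graphs}
Fix $m$. Consider piecewise smooth graphs embedded in $X$ that have at most $m$ vertices and edges, all labelled, and all of whose components meet $X_0$. For $L\geq1$, those of total length at most $L$ fall into at most $C_mL^D$ isotopy classes.
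\end{lemma}

\begin{proof}
Call a connected graph \emph{filling} if its faces are discs or once-punctured discs. Let $G$ be as in the statement. Add a fixed filling graph, and arcs of bounded length joining it to the components of $G$, all in general position. The union is a filling graph of length at most $L+C_m$. Let $G'$ be a minimal filling subgraph containing $G$.

By minimality, if an edge of $G'$ outside $G$ separates two distinct faces, then both faces are punctured. So each component of $X\setminus G$ contains either one face or only punctured faces. This bounds the number of faces, and hence the first Betti number of $G'$. Also, $G'$ has no univalent vertex outside $G$. After forgetting the bivalent vertices that are not vertices of $G$, it has boundedly many edges. The labelled pairs $(G',G)$ therefore lie in boundedly many mapping class group orbits.

Fix a representative $G'_0$ of one orbit, and a filling closed curve $\eta$. Since $G'_0$ is filling, $\eta$ is homotopic to an edge path in $G'_0$. If a mapping class $\psi$ takes $G'_0$ to a graph of length at most $L+C_m$, then $\ell_{\psi\eta}(X)\leq C_mL$. The stabilizer of $\eta$ is finite, so Theorem~\ref{thm:mirz} leaves at most $C_mL^D$ choices for $\psi$.
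\end{proof}

\begin{proposition}[Counting laminations]\label{prop:laminations}
For all large $L$, the complete laminations can be divided into at most $CL^D$ classes so that any two members of a class are $Ce^{-L}$-close.
\end{proposition}

\begin{proof}
Fix $\lambda$ and lift it to $\HH$. All choices below are made $\Gamma$-equivariantly. The \emph{core} of a triangle is its intersection with the closed ball of radius $L$ about its center. The complement in $X$ of the images of the cores has area at most $Ce^{-L}$.

Let $\sigma$ be a spike. On the ray from the center of its triangle to its vertex, let $z_\sigma$ be the point at distance $L+2$ from the center, and let $u_\sigma$ be the forward unit tangent vector there. Both sides of $\sigma$ have a tangent vector within $Ce^{-L}$ of $u_\sigma$. Let $\mathcal C\subset X$ be the union of the cusp regions bounded by horocycles of length $1/2$.

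\textbf{Step 1.} We define a successor spike $\sigma^+$, and a path $p_\sigma$ from the center of the triangle of $\sigma$ to the center of the triangle of $\sigma^+$.

Suppose first that $z_\sigma$ does not lie over $\mathcal C$. Let $z'$ be a point nearest to $z_\sigma$ in the union of all cores, and let $T'$ be a triangle whose core contains $z'$. The injectivity radius at $z_\sigma$ is bounded below, so comparing areas gives $d(z_\sigma,z')\leq Ce^{-L/2}$. The point $z'$ lies on the boundary of a core, so it is within $Ce^{-L}$ of a point $z''$ on a side of $T'$. By (L2), this side can be oriented so that its tangent vector at $z''$ is within $Ce^{-L/2}$ of $u_\sigma$.

Let $\sigma^+$ be the spike of $T'$ at the forward end of this side. Let $I_\sigma$ be the segment of the side from $z''$ to the point nearest $z_{\sigma^+}$. It runs forward and has length at least $1$, and its final vector is within $Ce^{-L}$ of $u_{\sigma^+}$. The path $p_\sigma$ consists of three geodesic segments: from the center to $z_\sigma$, from $z_\sigma$ to $z'$, and from $z'$ to the center of $T'$.

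Suppose next that $z_\sigma$ lies in a horoball over $\mathcal C$. By (L4), both sides of $\sigma$ end at the center of this horoball, which is therefore the vertex of $\sigma$. We call $\sigma$ \emph{cuspidal} and put $\sigma^+=\beta\sigma$, where $\beta$ generates the stabilizer of the horoball. The path $p_\sigma$ follows the ray to the boundary horocycle, follows the horocycle to the $\beta$-translate of the ray, and returns along that translate.

\textbf{Step 2.} We show that the infinite path $p_\sigma p_{\sigma^+}p_{\sigma^{++}}\cdots$ nearly determines the vertex of $\sigma$. Consider the segments $I_\sigma,I_{\sigma^+},\dots$. If a cuspidal spike $\sigma'$ occurs, end this sequence at the first one, with the ray from $z_{\sigma'}$ to its vertex. In either case we obtain a $Ce^{-L/2}$-chain starting near $u_\sigma$. By (L5), it converges to a point $\zeta_\sigma\in\partial\HH$ on the boundary of the half-plane ahead of $u_\sigma$. Seen from the center of the triangle, $\zeta_\sigma$ is thus within angle $Ce^{-L}$ of the vertex of $\sigma$.

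The infinite path also converges to $\zeta_\sigma$. Indeed, it either stays at bounded distance from the chain, or is eventually periodic under a parabolic element fixing $\zeta_\sigma$. We conclude that each triangle of $\lambda$ is $Ce^{-L}$-close to the triangle spanned by the endpoints of its three infinite paths.

\textbf{Step 3.} Let $G_\lambda\subset X$ be the union of the images of the paths $p_\sigma$. There are $6|\chi(S)|$ of these images, so $G_\lambda$ has length at most $CL$. We check that it has boundedly many vertices and edges.

Two segments issuing from centers are nested or meet only at endpoints. Apart from $z'$, a short segment $[z_\sigma,z']$ avoids all cores. So it meets the segments issuing from centers only at $z'$ or in their terminal pieces of length $2$. The injectivity radius along $[z_\sigma,z']$ is bounded below. Hence it meets these pieces, the other short segments, and $\partial\mathcal C$ in boundedly many points or arcs. Finally, by (L4), a triangle in $\HH$ meets at most three horoballs over $\mathcal C$. So a segment issuing from a center meets $\partial\mathcal C$ at most six times.

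Define the \emph{class} of $\lambda$ to be the labelled isotopy class of $G_\lambda$, together with the edge paths $p_\sigma$ and the successor map on the finite set of spikes in $X$. These extra data take boundedly many values. By Lemma~\ref{lem:graphs}, there are at most $CL^D$ classes.

Suppose $\lambda$ and $\lambda'$ have the same class, and lift the isotopy between their graphs to $\HH$. Corresponding infinite paths stay at bounded distance, so they have the same endpoints. By Step~2, corresponding triangles of $\lambda$ and $\lambda'$ are $Ce^{-L}$-close to a common triangle, and hence to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For large $L$, apply Proposition~\ref{prop:laminations} with $12L$ in place of $L$, and then Proposition~\ref{prop:holder}. For bounded $L$, Proposition~\ref{prop:holder} shows that one class suffices.
\end{proof}

\section{Faces and extreme points}\label{sec:faces}

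For a closed geodesic $\gamma$, define the \emph{defect}
$$
E_\gamma(v)=\ell_\gamma(X)-d\ell_\gamma(v)=\ell_\gamma(X)\bigl(1-\phi_\gamma(v)\bigr).
$$
This is an affine function of $v\in T_X\T$. We show that the defects of $v_\lambda$ detect whether $\lambda$ contains a given chain-recurrent lamination.

\subsection{Lower and upper bounds for the defect}

\begin{proposition}[Crossing estimate]\label{prop:crossing}
Let $\lambda$ be complete, let $\gamma,\gamma'$ be closed geodesics, and let $0<\theta\leq\pi/2$. Then $E_\gamma(v_\lambda)\geq0$, and the following hold.
\begin{enumerate}
\item[(i)] If $\gamma$ crosses a leaf of $\lambda$ at angle $\theta$, then $E_\gamma(v_\lambda)\geq c\theta^4$.
\item[(ii)] If $\gamma$ crosses $\gamma'$ at angle $\theta$, then $E_\gamma(v_\lambda)+E_{\gamma'}(v_\lambda)\geq c\theta^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along $\gamma$, let $w$ be the squared sine of the angle between $\gamma$ and $e_\lambda$ where $e_\lambda$ is defined, and let $w=1$ elsewhere. By (L1) and \eqref{eq:singular}, the speed of $f_\lambda^t\circ\gamma$ is almost everywhere at most
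$$
\sqrt{1+(e^{2t}-1)(1-w)}\leq1+\tfrac12(e^{2t}-1)(1-w).
$$
The length of this curve bounds $\ell_\gamma(\str^t_\lambda(X))$ from above. Differentiating at $t=0$ gives
$$
E_\gamma(v_\lambda)\geq\int_\gamma w\geq0.
$$

Let $p$ be the crossing point. Consider the arcs of $\gamma$ and $\gamma'$ of length $c\theta^2$ centered at $p$. For small $c$, Lemma~\ref{lem:linefield} shows that the values of $e_\lambda$ on these arcs, transported to $p$, differ by at most $\theta/3$. In case (i), it follows that $w\geq\sin^2(\theta/3)$ on the whole arc of $\gamma$. In case (ii), if this inequality fails somewhere on the arc of $\gamma$, then the corresponding inequality holds on the whole arc of $\gamma'$. Integration proves both claims.
\end{proof}

The next lemma uses the area of a thin neighborhood of a lamination, an idea that goes back to Thurston.

\begin{lemma}[Closing lemma]\label{lem:closing}
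Let $\mu$ be chain-recurrent, and let $u$ be a unit vector tangent to $\mu$. There are closed geodesics $\gamma_j$, with tangent vectors converging to $u$, such that $E_{\gamma_j}(v_\lambda)\to0$ for every complete $\lambda\supset\mu$.
\end{lemma}

\begin{proof}
Let $g^s$ be the geodesic flow, let $T^1\mu$ be the set of unit vectors tangent to $\mu$, and let $\eps$ be small. In an ideal triangle, the $\eps$-neighborhood of the boundary has area at most $C\eps\log(1/\eps)$. By (L1) and (L2), the $\eps$-neighborhood of $T^1\mu$ therefore has volume at most $C\eps^2\log(1/\eps)$.

Fix $r\leq1/4$ small compared with the injectivity radius along $\mu$. Choose a maximal family of orbit segments of length $2r$ in $T^1\mu$ at mutual distance greater than $\eps$. Their $\eps/2$-neighborhoods are disjoint and each has volume at least $c\eps^2$. So the family has $M\leq C\log(1/\eps)$ members. Label each $y\in T^1\mu$ by a member that comes within $\eps$ of $g^{[-r,r]}y$. If $y$ and $y'$ have the same label, then
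\begin{equation}\label{eq:label}
d(g^sy,y')\leq C\eps\quad\text{for some }|s|\leq1.
\end{equation}

By (L3), there are closed geodesics that stay arbitrarily close to $T^1\mu$ and pass arbitrarily close to $u$. Subdividing a multiple of such a geodesic, we find $\tau\in[2,3]$ and vectors $u=y_0,y_1,\dots,y_N=u$ in $T^1\mu$ with $d(g^\tau y_i,y_{i+1})\leq\eps$. Their labels form a closed walk on $M$ symbols. Keep the first step of this walk and erase the loops from the rest. At most $M$ steps remain.

By \eqref{eq:label}, we may change the length of each remaining segment by at most $1$ to obtain a closed $C\eps$-chain in $\mu$. It starts at $u$ and has at most $M$ segments, with lengths in $[1,4]$. By (L5), it determines a closed geodesic $\gamma$ that passes within $C\eps$ of $u$ and satisfies $\ell_\gamma(X)\leq C\log(1/\eps)$.

Let $\lambda\supset\mu$ be complete and let $0\leq t\leq1$. Two unit leaf segments with $C\eps$-close initial vectors have $C\eps$-close endpoints, and so do their images under the Lipschitz map $f^t_\lambda$. The image of our chain is therefore again a $C\eps$-chain, with all lengths multiplied by $e^t$. By (L5), the function
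$$
h(t)=e^t\ell_\gamma(X)-\ell_\gamma\bigl(\str_\lambda^t(X)\bigr)
$$
satisfies $|h|\leq C\eps\log(1/\eps)$ on $[0,1]$. Also $h(0)=0$, and $|h''|\leq C_\lambda\log(1/\eps)$ by \eqref{eq:derivatives}. Taylor's formula at $t=\sqrt\eps$ gives
$$
E_\gamma(v_\lambda)=h'(0)\leq C_\lambda\sqrt\eps\log(1/\eps).
$$
The geodesic $\gamma$ does not depend on $\lambda$, so letting $\eps\to0$ proves the lemma.
\end{proof}

\subsection{The face of a chain-recurrent lamination}

\begin{lemma}\label{lem:hull}
The map $\kappa\mapsto v_{\hat\kappa}$ is continuous on $\K$, and
$$
B_X=\conv\{v_{\hat\kappa}:\kappa\in\K\}.
$$
\end{lemma}

\begin{proof}
Let $\kappa_j\to\kappa$ in $\K$. Since the centers lie in $X_0$, every subsequence has a further subsequence along which the triangles of $\hat\kappa_j$ converge. The limiting triangles have embedded, pairwise disjoint interiors of full total area. They are therefore the triangles of a complete lamination $\lambda$. Their interiors miss $\kappa$, so $\kappa\subset\lambda$, and hence $\lambda=\hat\kappa$. Continuity now follows from Proposition~\ref{prop:holder}.

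By Theorem~\ref{thm:ham}, the convex hull $P$ in the statement is compact. It lies in $B_X$, and $\max_P\phi_\gamma=1$ for every $\gamma\in\mathcal S$. By Theorem~\ref{thm:thurston}(a), the support functions of $P$ and $B_X$ agree on a dense subset of $\partial B_X^*$. Hence $P=B_X$.
\end{proof}

Following \cite{BOP}, we associate to a chain-recurrent lamination $\mu$ the convex set
$$
F_\mu=\conv\{v_\lambda:\lambda\text{ complete},\ \lambda\supset\mu\}.
$$
Recall that a convex subset of $B_X$ is a \emph{face} if it contains every segment of $B_X$ whose relative interior it meets.

\begin{proposition}[Faces]\label{prop:faces}
Let $\mu$ and $\mu'$ be chain-recurrent.
\begin{enumerate}
\item[(i)] The set $F_\mu$ is a proper face of $B_X$, and $v_\lambda\in F_\mu$ if and only if $\lambda\supset\mu$.
\item[(ii)] If $\mu\subsetneq\mu'$, then $\dim F_{\mu'}<\dim F_\mu$.
\end{enumerate}
\end{proposition}

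\begin{proof}
(i) Suppose that $v\in F_\mu$ is a convex combination $\sum a_iv_{\lambda_i}$ with all $a_i>0$. We claim that every $\lambda_i$ contains $\mu$. If $\lambda_1$ does not, then a leaf of $\mu$ enters an open triangle of $\lambda_1$, and so crosses one of its sides. Let $u$ be tangent to $\mu$ at the crossing, and take $\gamma_j$ from Lemma~\ref{lem:closing}. Since $v\in F_\mu$, we have $E_{\gamma_j}(v)\to0$. On the other hand, Proposition~\ref{prop:crossing} gives
$$
\liminf_jE_{\gamma_j}(v)\geq a_1\liminf_jE_{\gamma_j}(v_{\lambda_1})>0.
$$
This contradiction proves the claim.

The claim contains the second assertion of (i). By Lemma~\ref{lem:hull}, every point of $B_X$ is a finite convex combination of stretch vectors, so the claim also shows that $F_\mu$ is a face. Some simple closed geodesic crosses $\mu$, and the stretch vector of any completion of it lies outside $F_\mu$. Thus the face is proper.

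(ii) We have $F_{\mu'}\subset F_\mu$, and a face properly contained in another has smaller dimension \cite[\S18]{Ro}. By (i), it suffices to find a complete lamination containing $\mu$ but not $\mu'$.

Complete $\mu$ by finitely many isolated non-closed leaves. We are done unless one of the added leaves, say $l$, belongs to $\mu'$. If distinct triangles lie on the two sides of $l$, replace $l$ by the other diagonal of the quadrilateral they form. If one triangle lies on both sides, its union with $l$ is an annulus. One end of this annulus has a single spike, and the other end is a cusp or a closed geodesic. It is not a cusp, because $l$ lies in the compact set $\mu'$. So $l$ spirals onto a closed geodesic, and we replace it by the leaf from the same spike that spirals in the opposite direction. In both cases we get a complete lamination containing $\mu$ but not $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
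By Lemma~\ref{lem:hull}, every extreme point of $B_X$ has the form $v_{\hat\kappa}$ with $\kappa\in\K$. Conversely, $F_\kappa=\{v_{\hat\kappa}\}$ is a face by Proposition~\ref{prop:faces}, so $v_{\hat\kappa}$ is extreme. If $v_{\hat\kappa}=v_{\hat\kappa'}$, the same proposition gives $\kappa\subset\hat\kappa'$, and hence $\kappa=\kappa'$. Thus $\kappa\mapsto v_{\hat\kappa}$ is a continuous bijection from the compact space $\K$ onto $\ext B_X$, and so is a homeomorphism.

It remains to show that every maximal chain-recurrent lamination $\mu$ belongs to $\K$. The nonempty face $F_\mu$ contains an extreme point $v_{\hat\kappa}$ of $B_X$. Then $\mu\subset\hat\kappa$. Since $\mu$ is compact, $\mu\subset\kappa$, and maximality gives $\mu=\kappa$.
\end{proof}

\section{Counting and proofs of Theorems \ref{thm:size} and \ref{thm:segments}}\label{sec:count}

The crossing estimate gives a lower bound that matches Theorem~\ref{thm:cover}.

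\begin{lemma}\label{lem:lower}
Let $\eps$ be small, and let $V\subset B_X$ be a finite set with $\max_V\phi_\gamma\geq1-\eps$ for every $\gamma\in\mathcal S$. Then $\#V\geq c(\log(1/\eps))^D$.
\end{lemma}

\begin{proof}
Suppose that $\gamma,\gamma'\in\mathcal S$ have length at most $L$ and cross at angle $\theta$. The commutator of the corresponding elements of $\Gamma$ has trace
$$
2-4\sinh^2(\ell_\gamma/2)\sinh^2(\ell_{\gamma'}/2)\sin^2\theta.
$$
Since $\Gamma$ has no elliptic elements, this trace is at most $-2$. Hence $\theta\geq e^{-L}$. Defects are affine, so Proposition~\ref{prop:crossing}(ii) and Lemma~\ref{lem:hull} give, for every $v\in B_X$,
$$
\bigl(1-\phi_\gamma(v)\bigr)+\bigl(1-\phi_{\gamma'}(v)\bigr)\geq\frac{c\,e^{-4L}}{L}\geq c_0e^{-5L}.
$$

Choose $L$ with $c_0e^{-5L}=3\eps$. For each $v\in V$, the curves $\gamma\in\mathcal S$ with $\ell_\gamma\leq L$ and $\phi_\gamma(v)\geq1-\eps$ are then pairwise disjoint. There are at most $3g-3+n$ of them. By Theorem~\ref{thm:mirz}, at least $cL^D$ curves in $\mathcal S$ have length at most $L$. Therefore $\#V\geq cL^D$.
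\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Theorem~\ref{thm:cover} with $L=\log(1/\eps)+C$ gives the upper bound on $N(\Sigma_X,\eps)$, and $\ext B_X\subset\Sigma_X$ by Theorem~\ref{thm:extreme}. For the lower bounds we may assume that $\eps$ is small. Given a minimal cover of $\ext B_X$ by $\eps$-balls, choose an extreme point in each ball. The covectors $\phi_\gamma$ are uniformly bounded, and each takes the value $1$ at an extreme point. So Lemma~\ref{lem:lower} applies to the chosen points, with $C\eps$ in place of $\eps$.

Lemma~\ref{lem:lower} also applies to the vertices of any polytope between $(1-\eps)B_X$ and $B_X$. Conversely, let $V\subset\Sigma_X$ be a $c\eps$-net with at most $C(\log(1/\eps))^D$ points. For small $c$, we have $\max_V\phi\geq1-\eps$ for all $\phi\in\partial B_X^*$. Hence $\conv V\supset(1-\eps)B_X$.

By the theorems of Minkowski and Carath\'eodory, each point of $\Sk_k(B_X)$ is a convex combination of $k+1$ extreme points. Approximating both the points and the coefficients gives
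$$
N\bigl(\Sk_k(B_X),\eps\bigr)\leq C\eps^{-k}\bigl(\log(1/\eps)\bigr)^{D(k+1)}.
$$
So the upper box dimension is at most $k$. For the reverse bound, let $\pi:T_X\T\to\R^k$ be a linear surjection. For $y\in\pi(B_X)$, choose an extreme point $v$ of $B_X\cap\pi^{-1}(y)$. The face of $B_X$ containing $v$ in its relative interior contains no segment parallel to $\ker\pi$, so it has dimension at most $k$. Thus $\pi(\Sk_k(B_X))=\pi(B_X)$, and the Hausdorff dimension is at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
Take the chain $\mu_1\subsetneq\dots\subsetneq\mu_m$ of Theorem~\ref{thm:thurston}(c). Proposition~\ref{prop:faces} gives
$$
D-1\geq\dim F_{\mu_1}>\dots>\dim F_{\mu_m}\geq0,
$$
and therefore
\begin{equation}\label{eq:chain}
m\leq1+\dim F_{\mu_1}\leq D.
\end{equation}

By Lemma~\ref{lem:hull}, there are $k$ linearly independent stretch vectors $v_{\lambda_1},\dots,v_{\lambda_k}$. The map
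$$
(t_1,\dots,t_k)\longmapsto\str_{\lambda_k}^{t_k}\circ\dots\circ\str_{\lambda_1}^{t_1}(X)
$$
is an immersion near the origin. Hence $R_k(X)$ has Hausdorff dimension at least $k$.

For the upper bound, cut each stretch segment into \emph{fixed} steps of duration $1/10$, followed by one \emph{free} step of duration at most $1/10$. Prescribe the total number $p$ of steps and the positions of the $k$ free steps. All such paths stay in a compact set $Q\subset\T$, since lengths of curves grow along them by a factor at most $e^{p/10}$. Prescribe also an integer $M$, and allow only those $\lambda$ for which $(t,Y)\mapsto\str^t_\lambda(Y)$ is $M$-Lipschitz on $[0,1/10]\times Q$ with respect to $d_T$. Every $\lambda$ is allowed once $M$ is large enough. There are countably many prescriptions, so it suffices to treat one.

Let $A_j\subset Q$ be the set of points reached after $j$ steps, and let $k_j$ be the number of free steps among them. We show by induction that, for small $\eps$,
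\begin{equation}\label{eq:induction}
N(A_j,\eps)\leq C_j\eps^{-k_j}\bigl(\log(1/\eps)\bigr)^{jD}.
\end{equation}
This is clear for $j=0$. For the inductive step, choose an $\eps$-net in $A_{j-1}$ of the size given by \eqref{eq:induction}, and an $\eps$-net in the set of allowed durations of step $j$. The latter has one point if the step is fixed and at most $C/\eps$ points if it is free. For each $Y$ and $t$ in these nets, Theorem~\ref{thm:cover} covers the set
$$
\{\str_\lambda^t(Y):\lambda\text{ complete}\}
$$
by $C_Q(\log(1/\eps))^D$ balls of radius $\eps$. The concentric balls of radius $(2M+1)\eps$ cover $A_j$. Rescaling $\eps$ gives \eqref{eq:induction}. Hence $A_p$ has Hausdorff dimension at most $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Suppose that $Y\neq X$ and that the geodesic from $X$ to $Y$ is unique. By Theorem~\ref{thm:thurston}(c), all completions of $\mu_1$ have the same stretch vector. So $F_{\mu_1}$ is a point, and \eqref{eq:chain} gives $m=1$. Thus $Y\in R_1(X)$.
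\end{proof}

\section{Further directions and generalizations}\label{sec:further}

Theorem~\ref{thm:size} gives the order of $N(\ext B_X,\eps)$ but not an asymptotic formula. The exponents $1/12$ and $4$ in Propositions~\ref{prop:holder} and~\ref{prop:crossing} were not optimized. Sharper versions might show that $N(\ext B_X,\eps)/(\log(1/\eps))^D$ converges, and relate the limit to the Thurston measure of the set of measured laminations of length at most one.

For closed surfaces, every proper face of $B_X$ comes from a chain-recurrent lamination \cite{BOP}. For punctured surfaces we have proved this only for faces of dimension zero. We expect the full statement to follow from a two-sided form of the crossing estimate. It would also be interesting to find the analogue of Theorem~\ref{thm:cover} for the arc metric on surfaces with geodesic boundary.

\end{document}
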